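\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{examp}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\brac}[1]{\langle #1\rangle}
\newcommand{\F}[1]{\mathbb{F}_{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ga}{\Gamma}
\newcommand{\AGaL}{{\rm A\Gamma L}}
\newcommand{\GaL}{{\rm \Gamma L}}
\newcommand{\PGaL}{{\rm P\Gamma L}}
\newcommand{\AGL}{{\rm AGL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Sz}{{\rm Sz}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\GPaley}{{\rm GPaley}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\End}{{\rm End}}
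\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Cay}{{\rm Cay}}
\newcommand{\Cyc}{{\rm Cyc}}
\newcommand{\oG}{\overline{G}}

\begin{document}

\title[Generalised Paley graphs and their unions]
{On the automorphism groups of\\ generalised Paley graphs and their unions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}\label{sec:intro}

A generalised Paley graph is a Cayley graph of a finite field $\F{q}$ whose
connection set is a multiplicative subgroup, of index $k$ say. Lim and
Praeger~\cite{LP} proved that its automorphism group lies in $\AGaL(1,q)$ if
$k$ divides $p-1$, where $p$ is the characteristic, and asked what happens in
general. We give the full automorphism group, and its order, for every
generalised Paley graph. We then allow the connection set to be any union of
cosets of the subgroup, and we find all such graphs with an automorphism outside
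$\AGaL(1,q)$, provided that the subgroup has order greater than $5\sqrt q$. We
deduce that, apart from three pairs $(q,k)$, no such automorphism exists when
$q>(k-1)^4$. This bound is sharp for infinitely many $k$.

Throughout, $F=\F{q}$ with $q=p^R$ and $p$ prime, and $C=\brac{c}$ is the
subgroup of $F^*$ of order $n$ and index $k$. We identify each element of $F$
with the map on $F$ given by multiplication by it. We write $T$ for the group of
translations and $\alpha$ for the map $x\mapsto x^p$.

\begin{deff}\textbf{(Cyclotomic Graph)} \
Let $S$ be a union of cosets of $C$ with $\emptyset\neq S\neq F^*$. The
\emph{cyclotomic graph} $\Cay(F,S)$ has vertex set $F$, and $(x,y)$ is an arc
when $y-x\in S$. It may be directed. If $S=C$ and $-1\in C$, it is the
\emph{generalised Paley graph} $\GPaley(q,n)$.
\end{deff}

If $q=r^{dt}$ with $\gcd(d,t)=1$, then $F=\F{r^d}\otimes_{\F{r}}\F{r^t}$. In
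this situation we let the group $\GL(d,r)$ of $\F{r}$-linear bijections of
$\F{r^d}$ act on $F$ by $\F{r^t}$-linear extension.

\begin{deff}\label{def:special}\textbf{(Special Divisor)} \
A divisor $d$ of $R$ is \emph{special} for $(F,C)$ if there are $r$ and $u$ as
in a row of Table~\ref{tab:special}, and an integer $t$, such that
\[
q=r^{dt},\qquad \gcd(d,t)=1,\qquad u\mid n,\qquad n\mid {\rm lcm}(u,r^t-1).
\]
We then write $u_d=u$, and $L_d$ for the group $L\leq\GL(d,r)$ of that row,
acting on $F$.
\end{deff}

\begin{table}[ht]
\begin{tabular}{cccccl}
\hline
Row & $d$ & $r$ & $u$ & $L$ & Conditions\\ \hline
1 & $\geq2$ & any & $r^d-1$ & $\GL(d,r)$ & $(d,r)\neq(2,2)$\\
2 & $4$ & any & $(r-1)(r^2+1)$ & ${\rm CO}^-(4,r)$ & \\
3 & $\ell-1$ & $p$ & $\ell$ & $S_\ell$ & $\ell\geq5$ prime, $(\ell,p)\neq(5,2)$,\\
 & & & & & $p$ a primitive root mod $\ell$\\
4 & $5$ & $3$ & $22$ & $2\times M_{11}$ & \\
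5 & $11$ & $2$ & $23$ & $M_{23}$ & \\ \hline
\end{tabular}
\medskip
\caption{}\label{tab:special}
\end{table}

Subsection~\ref{sub:table} describes these groups and shows that $d$ determines
both the row and $r$.

\begin{deff}\textbf{(Orthogonal and Tensor Types)} \
The set $S$ has \emph{orthogonal type} if $q=r^{2j}$ with $j\geq2$, $n$ divides
$(r-1)(r^j+1)$, and $S=\{x\in F^*\mid Q_\gamma(x)\in I\}$ for some
$I\subseteq\F{r}$ and $\gamma\in\F{r^j}^*$, where
\[
Q_\gamma(x)=\Tr_{\F{r^j}/\F{r}}(\gamma x^{r^j+1}).
\]
It has \emph{tensor type} if $q=r^{2j}$ with $j\geq3$ odd, $n$ divides
$(r+1)(r^j-1)$, and for some $v\in F^*$ the set $vS$ is invariant under
$\SL(2,r)$ or under $\SL(j,r)$.
\end{deff}

We call $C$ \emph{indecomposable} if $\F{p}[c]=F$ and there is no $e>1$ with
$[F:\F{p}[c^e]]=e$. The automorphism group of any generalised Paley graph is
obtained by forming wreath products from that of a complete graph or of a graph
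with $C$ indecomposable, see~(\ref{eq:wreath}). Thus part (1) below accounts for
all of them.

\begin{thm}\label{thm:main}
Let $\Ga=\Cay(F,S)$ be a cyclotomic graph.
\begin{enumerate}
\item[(1)] Suppose that $\Ga=\GPaley(q,n)$ with $C$ indecomposable. Let
$d_1,\dots,d_h$, where $h\geq0$, be the special divisors that are maximal under
divisibility. Then the $d_i$ are pairwise coprime, the groups $L_{d_i}$
centralise each other, and
\[
\Aut(\Ga)=T\rtimes\big(C\,L_{d_1}\cdots L_{d_h}\brac{\alpha}\big),\qquad
|\Aut(\Ga)|=qnR\prod_{i=1}^h\frac{|L_{d_i}|}{d_i\,u_{d_i}}.
\]
\item[(2)] If $n>5\sqrt q$, then $\Aut(\Ga)\leq\AGaL(1,q)$ if and only if $S$
has neither orthogonal nor tensor type.
\item[(3)] If $q>(k-1)^4$ and $(q,k)\neq(25,3),(64,3),(361,5)$, then
$\Aut(\Ga)\leq\AGaL(1,q)$.
\end{enumerate}
\end{thm}

\subsection{Cyclotomic schemes and irreducible cyclic codes}
The cosets of $C$ define the relations of the cyclotomic scheme $\Cyc(q,k)$.
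Carlitz~\cite{Car} (for $k=2$) and McConnel~\cite{MC} proved that, for $k\geq2$,
a permutation preserving every relation lies in $\AGaL(1,q)$.
Theorem~\ref{thm:main}~(3) reaches the same conclusion for a permutation
preserving just one nontrivial union of relations. Xiong and Yip~\cite{XY} have
extended the Carlitz--McConnel theorem in a different direction, to functions
whose difference quotients lie in a union of cosets.

The stabiliser of $C$ in $\GL(R,p)$, when $C$ spans $F$, is the permutation group
of an irreducible cyclic code of length $n$. Feng, Hollmann, Li and
Xiang~\cite{FHLX} classified the codes for which this group is larger than
$C\brac{\alpha}$: they arise from five families by repeated use of four
constructions, for which a normal form is given in~\cite{FHLX2}. Four of the
families correspond to Table~\ref{tab:special}, and the fifth to decomposable
$C$. Together with~\cite{LP}, their theorem already decides \emph{whether} a
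generalised Paley graph has automorphisms outside $\AGaL(1,q)$, and we claim no
novelty for that criterion. What Theorem~\ref{thm:main}~(1) adds is the group
itself. Our proof does not use their theorem, although it shares the idea of
exploiting the regular cyclic group $C$ on the connection set. That idea is not
available for unions of cosets.

\subsection{Commentary on Theorem~\ref{thm:main}: earlier bounds and sharpness}
The result closest to parts (2) and (3) is that of Ponomarenko~\cite{Pon}, who
proved that $\Aut(\GPaley(q,n))\leq\AGaL(1,q)$ for $q$ large relative to $k$. The
explicit condition in \cite{Pon} is $\sqrt q>10(2k^2+k)2^{k^2+2k}$. Part (3)
replaces this by a sharp polynomial bound, and it applies to all unions of
cosets. By part (2), a quadratic bound is enough when $q$ is not a square.

\begin{rk}
(a) For each prime power $r$, the graph $\GPaley(r^4,(r-1)(r^2+1))$ has $k=r+1$
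and $q=(k-1)^4$, and it admits the insoluble group ${\rm CO}^-(4,r)$. So the
bound in part (3) is sharp whenever $k-1$ is a prime power.

(b) The three excluded pairs are true exceptions. The graph $\GPaley(25,8)$ is a
Hamming graph with group $S_5\wr S_2$, and $\GPaley(64,21)$ admits $\GL(3,2)$.
For $(q,k)=(361,5)$, the image of $C$ in $\PGL(2,19)$ has order $4$ and lies in
a subgroup $S_4$. The preimage of this subgroup is not metacyclic, so is not in
$\GaL(1,361)$. Its order $432$ is not divisible by $360$, so we may take $S$ to be
any of its orbits in $F^*$.

(c) The constant $5$ in part (2) cannot be lowered. Let $q=p^2$ and $n=5(p-1)$,
where $p\equiv-1\pmod5$ and $p>59$. Then $C$ lies in the preimage of a subgroup
$A_5$ of $\PGL(2,p)$, and this preimage is intransitive on $F^*$. Its orbits have
neither type, since $R=2$, and $n/\sqrt q\to5$ as $p\to\infty$.

(d) Part (2) rests on Proposition~\ref{prop:over}, which concerns the linear
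groups containing a subgroup of a Singer cycle of order greater than $5\sqrt q$.
Kantor~\cite{Kan} treated the whole Singer cycle, and affine groups with elements
of order at least $q/4$ are studied in~\cite{GMPS2}. As in
\cite[Section~5]{LP}, we eliminate simple groups by comparing element orders. All
three parts of the theorem depend on the classification of finite simple groups.
\end{rk}

\begin{prob}
Find the automorphism groups of the cyclotomic graphs with $n\leq5\sqrt q$ for
which $S$ consists of more than one coset.
\end{prob}

\begin{examp}
For $\GPaley(81,20)$ the only special divisor is $4$, from Row 2 with $r=3$. The
automorphism group is therefore $3^4\rtimes{\rm CO}^-(4,3)$, of order $233280$,
which agrees with the computation in \cite[Example~1.6]{LP}. For
$\GPaley(2^{44},115)$ the special divisors are $4$ and $11$, and the group is
$2^{44}\rtimes(S_5\times M_{23})$.
\end{examp}

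Section~\ref{sec:prelim} collects the tools that we need. Parts (1), (2) and (3)
of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:one}, \ref{sec:two}
and~\ref{sec:three}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The groups in Table~\ref{tab:special}.}\label{sub:table}
Let $U$ be the subgroup of order $u$ of $\F{r^d}^*$. In Row 2, $U$ is the set of
nonzero singular vectors of the elliptic quadratic form $Q_\gamma$ on $\F{r^4}$,
where $\gamma+\gamma^r=0$, and $L$ is the group of similarities of this form, of
order $2(r-1)r^2(r^4-1)$. In Row 3 the only linear relation on $U$ is that its
sum is zero, so every permutation of $U$ is induced by a linear map. In Rows 4
and 5 the linear relations among the $11$th or $23$rd roots of unity form a Golay
code, and $L$ is induced by its group of monomial automorphisms.

In each row $L$ contains and preserves $U$, it is $2$-transitive on
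$U/(U\cap\F{r})$, and its derived group is absolutely irreducible. The
divisibility conditions of Definition~\ref{def:special} say that
$C=U(C\cap\F{r^t})$, so $L_d$ preserves $C$. The index $|C:C\cap\F{q^{1/d}}|$
equals $\frac{r^d-1}{r-1}$, $r^2+1$, $d+1$, $11$ or $23$ in the five rows. For
given $p$ and $d$, these values are distinct for distinct choices of the row and
$r$. Hence $u_d$ and $L_d$ are well defined.

\subsection{Indecomposable subgroups.}
For a subfield $K_0$ of $F$, we call $C$ \emph{indecomposable over $K_0$} if
$K_0[c]=F$ and there is no $e>1$ with $[F:K_0[c^e]]=e$. This means that $C$ is an
irreducible subgroup of $\GL_{K_0}(F)$ preserving no nontrivial direct
decomposition. Indeed, the $e$ summands of such a decomposition would be
irreducible for $\brac{c^e}$, and so one-dimensional over $K_0[c^e]$. If $C$ is not
indecomposable over $\F{p}$, then $n\leq e(q^{1/e}-1)\leq2(\sqrt q-1)$ for some
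$e\geq2$.

For an arbitrary generalised Paley graph, put $F_1=\F{p}[c]$, take $e$ maximal
with $[F_1:\F{p}[c^e]]=e$, and let $\Ga_0=\Cay(\F{p}[c^e],\brac{c^e})$. Then
$\brac{c^e}$ is indecomposable in $\F{p}[c^e]$. By \cite[Theorem~2.2]{LP} the
graph has $q/|F_1|$ isomorphic components. By~\cite{PP} each is the $e$th Cartesian
power of $\Ga_0$, and $\Ga_0$ is Cartesian-prime. So, by~\cite{Sab},
\begin{equation}\label{eq:wreath}
\Aut(\GPaley(q,n))\cong(\Aut(\Ga_0)\wr S_e)\wr S_{q/|F_1|}.
\end{equation}
Here $\Ga_0$ is either complete or covered by Theorem~\ref{thm:main}~(1).

In the next lemma, subalgebras contain the identity.

\begin{lem}\label{lem:alg}
Let $C$ be indecomposable over $K_0$, let $C\leq G\leq\GL_{K_0}(F)$, and let $K$
be the largest subfield of $F$ normalised by $G$.
\begin{enumerate}
\item[(a)] Every $K$-subalgebra of $\End_K(F)$ normalised by $G$ is a full matrix
algebra over $K$. In particular, every abelian normal subgroup of $G$ consisting
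of $K$-linear maps lies in $K^*$.
\item[(b)] Let $\A\cong M_a(K)$ be a $K$-subalgebra of $\End_K(F)$ normalised by
$C$. Then $[F:K]=ab$ with $\gcd(a,b)=1$. If $E$ and $E'$ are the subfields of
degrees $a$ and $b$ over $K$, then $E\subseteq\A$, $E'$ centralises $\A$, and
$C=(C\cap E)(C\cap E')$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $J$ be the radical of such an algebra. Then $JF$ is a proper
$C$-invariant subspace, so $J=0$. The homogeneous components of $F$ are permuted
by $C$, so there is only one, and the algebra is simple. Its centre $Y$ is a
field, on which $c$ induces an automorphism $\sigma$, of order $e$ say. The elements
of $K_0[c^e]c^i$ are $\sigma^i$-semilinear over $Y$. Nonzero semilinear maps
belonging to distinct automorphisms are independent, so the sum
$F=\sum_{0\leq i<e}K_0[c^e]c^i$ is direct. Hence $e=1$. Thus $Y$ centralises
$K_0[c]=F$, so $Y\subseteq F$ and $Y=K$.

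(b) The centraliser of $\A$ is isomorphic to $M_b(K)$, where $ab=[F:K]$. By the
Skolem--Noether theorem $c=c_1c_2$, with $c_1\in\A$ and $c_2$ centralising $\A$.
Both factors commute with $c$, so lie in $F$. They have degrees at most $a$ and
$b$ over $K$, and together generate $F$. So the degrees are exactly $a$ and $b$,
and are coprime. The orders $\nu_1$ of $E^*/K^*$ and $\nu_2$ of $(E')^*/K^*$ are then
coprime, and $c^{\nu_2}\in E$, $c^{\nu_1}\in E'$. The last assertion follows.
\end{proof}

\subsection{Primitive permutation groups.}
By \cite[Theorem~1.2]{LP}, a connected generalised Paley graph has automorphism
group inside $\AGL(R,p)$ unless $n=b(p^{R/b}-1)$ for some divisor $b>1$ of $R$. In
the excluded case $c^b\in\F{p^{R/b}}$, so $C$ is not indecomposable. We need a
version of this result for unions.

\begin{lem}\label{lem:affine}
If $\Ga$ is a cyclotomic graph with $n>2(\sqrt q-1)$, then
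$\Aut(\Ga)=T\rtimes G$, where $C\leq G\leq\GL(R,p)$ and $G$ is intransitive on
$F^*$.
\end{lem}

\begin{proof}
The group $\Aut(\Ga)$ contains the primitive group $T\rtimes C$ and is not
$2$-transitive. Its degree is a prime power, so by the O'Nan--Scott theorem it
has almost simple, product action or affine type. By~\cite{Gur}, an almost simple
primitive group of prime power degree is $2$-transitive, unless it has socle
$\PSU(4,2)$ and degree $27$. The latter is impossible, as then $13$ would divide
$n$. In the product action case the group preserves a Hamming graph, of valency
$b(q^{1/b}-1)<n$ for some $b\geq2$, whereas all $C$-orbits in $F^*$ have length
$n$. So the socle $T'$ is a regular $p$-group. Some nontrivial element of $T'$
centralises $T$, and hence lies in $T$. As $C$ is irreducible and normalises
$T\cap T'$, we get $T=T'$.
\end{proof}

By~\cite{Jon}, a primitive group $X$ of degree $\nu$ with a regular cyclic
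subgroup $B$ satisfies one of the following.
\begin{enumerate}
\item[\textbf{(P1)}] $\nu$ is prime and $X\leq\AGL(1,\nu)$.
\item[\textbf{(P2)}] $\nu\geq5$ and $X=A_\nu$ or $S_\nu$.
\item[\textbf{(P3)}] $(X,\nu)=(\PSL(2,11),11)$, $(M_{11},11)$ or $(M_{23},23)$.
\item[\textbf{(P4)}] $\PGL(d,w)\leq X\leq\PGaL(d,w)$ and $\nu=\frac{w^d-1}{w-1}$,
where $d\geq2$ and $(d,w)\neq(2,2)$. Here $B$ is a Singer subgroup, except possibly
when $(d,w)=(2,8)$.
\end{enumerate}
In (P2)--(P4), $X$ is almost simple or $S_4$, and its point stabilisers are
nonabelian.

\begin{lem}\label{lem:self}
In cases {\rm(P2)--(P4)}, $B$ is self-centralising in $\Aut(X)$.
\end{lem}

\begin{proof}
Since $B$ is self-centralising in $S_\nu$, we need only consider automorphisms
not induced by $S_\nu$. An outer automorphism of $S_6$ moves the class of
$6$-cycles, and a subgroup of order $11$ is self-centralising in $\PGL(2,11)$.
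There remain the dualities in (P4), with $d\geq3$ and $w=\ell^f$ for a prime
$\ell$. A duality normalising $B$ acts on it as $x\mapsto x^{-\ell^i}$ with
$0\leq i<df$. If this map were trivial, then $\nu$ would divide both $\ell^i+1$
and $\ell^{df-i}+1$. But $\nu>w^{d/2}+1$.
\end{proof}

\subsection{Simple groups of Lie type.}
Let $H$ be a simple group of Lie type over $\F{r}$, and let $\rho$ be the rank of
the corresponding algebraic group. For example, $\PSU(\rho+1,r)$ has these
parameters. We regard $\Sp(4,2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ only as
$\PSL(2,9)$, $\PSU(3,3)$ and $\PSL(2,8)$, and we count the Tits group as sporadic.
Suppose that $H$ has a nontrivial absolutely irreducible projective representation
of degree $a$ in characteristic $p$. We use the following facts.
\begin{enumerate}
\item[\textbf{(A)}] If $H$ is classical, then every element of $\Aut(H)$ has order
at most $2r^\rho$ \cite[Theorem~2.16]{GMPS}.
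\item[\textbf{(B)}] Let $p\nmid r$. The Landazuri--Seitz bounds
\cite[Table~5.3.A]{KL} imply the following. If $H$ is classical, then
$a\geq(r^\rho-1)/2$, except for $\PSL(2,9)$, $\PSL(3,4)$ and $\PSU(4,3)$, where
$a\geq3$, $4$ and $6$ respectively. If $H$ is exceptional, then
$|\Aut(H)|<2^{a/2}$, except possibly for $\Sz(8)$, $G_2(3)$, $G_2(4)$,
${}^3D_4(2)$ and $F_4(2)$, where $a\geq8$.
\item[\textbf{(C)}] Let $p\mid r$, and let $\F{y_0}$ be the field of definition of
the module for the covering group. Then there is an integer $e\geq1$ such that
$y_0^e\in\{r,r^2,r^3\}$ and $a=a_0^e$, where the integer $a_0$ is at least the minimal
degree of $H$ in characteristic $p$. If $H$ is untwisted or a Suzuki or Ree group,
then $y_0^e=r$ \cite[5.4.6 and 5.4.7]{KL}. Twisting the module by a field
automorphism of $H$ gives the corresponding Galois conjugate, while
inner-diagonal automorphisms fix its isomorphism type.
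\item[\textbf{(D)}] Let $p\mid r$. The minimal degree is at least $\rho+1$ for
classical $H$. It is at least $4$, $6$, $8$, $25$, $27$, $56$, $248$ for exceptional $H$ with
root system $B_2$, $G_2$, $D_4$, $F_4$, $E_6$, $E_7$, $E_8$ respectively. If $H$ is
classical and $a\leq2\rho+1$, then, up to automorphisms and isomorphisms of
classical groups, the module is a natural module, or it is a spin module for
$\Omega^-(8,r)$ with $y_0=r^2$. If $H={}^3D_4(r)$ and $a<24$, then $a=8$ and
$y_0=r^3$. See \cite[Section~5.4]{KL} and~\cite{Lub}.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}~(1)}\label{sec:one}

The main step is the following statement over an arbitrary subfield.

\begin{prop}\label{prop:stab}
Let $C$ be indecomposable over $K$, with $-1\in C$, and put $m=[F:K]$ and
$Z=C\cap K$. Let $G$ be the stabiliser of $C$ in $\GL_K(F)$, and suppose that $G$
normalises no subfield of $F$ properly containing $K$. Then $m$ is a product of
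pairwise coprime special divisors $d_1,\dots,d_h$ such that the $L_{d_i}$
centralise each other and
\[
G=ZL_{d_1}\cdots L_{d_h},\qquad C=ZU_1\cdots U_h,\qquad
|G|=n\prod_{i=1}^h\frac{|L_{d_i}|}{u_{d_i}},
\]
where $U_i$ has order $u_{d_i}$ and $[K[U_i]:K]=d_i$.
\end{prop}

We use induction on $m$. If $m=1$ then $G=C=Z$, so let $m>1$. Put $s=|K|$. Note
that $Z=G\cap K^*$. We view $\Omega=C/Z$ as a set of one-dimensional $K$-subspaces of
$F$. Since $G$ contains $C$, every block of imprimitivity for $G$ on $C$ that
contains $1$ is a subgroup.

\begin{lem}\label{lem:tensor}
Proposition~\ref{prop:stab} holds if there is a block $B>Z$ with $K[B]\neq F$.
\end{lem}

\begin{proof}
Put $E=K[B]$. As $G$ permutes the cosets of $B$, it permutes their spans $zE$,
$z\in C$. So it normalises the algebra
\[
\A=\{x\in\End_K(F)\mid x(zE)\subseteq zE\mbox{ for all }z\in C\}.
\]
By Lemma~\ref{lem:alg}~(a), $\A\cong M_a(K)$ for some $a$. Since $\A$ contains
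$E$, the subspace $E$ is an irreducible $\A$-module, and so $a=[E:K]$.
Lemma~\ref{lem:alg}~(b) now gives $F=E\otimes_KE'$, $\A=\End_K(E)\otimes1$ and
$C=C_1C_2$, where $C_1=C\cap E$, $C_2=C\cap E'$ and $b=[E':K]$ is coprime to $a$.

Each $g\in G$ normalises $\A$, so $g=g_1\otimes g_2$. Since
$g_1(1)g_2(1)\in C_1C_2$, we may rescale so that $g_i(1)\in C_i$. For $z\in C_1$
we have $g_1(z)g_2(1)\in C$, whence $g_1(z)\in C_1$. Similarly $g_2$ preserves
$C_2$. Thus $G=G_1\otimes G_2$, where $G_1$ and $G_2$ are the stabilisers of $C_1$
in $\GL_K(E)$ and of $C_2$ in $\GL_K(E')$. In particular
$|G|/n=(|G_1|/|C_1|)(|G_2|/|C_2|)$.

A subspace or direct decomposition of $E$ preserved by $C_1$ would, on tensoring with
$E'$, give one of $F$ preserved by $C$. A subfield of $E$ normalised by $G_1$ is
normalised by $G$. So induction applies to $(E,C_1)$, and likewise to $(E',C_2)$.
Finally, let $d\mid a$ be special for $(E,C_1)$, with $|E|=r^{dt}$. Then
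$q=r^{dtb}$, $\gcd(d,tb)=1$, and $\F{r^{tb}}$ is the compositum of $\F{r^t}$ and
$E'$. Hence $d$ is special for $(F,C)$, with group $L_d\otimes1$. The same holds
for $E'$, and the result follows.
\end{proof}

From now on we assume that every block $B>Z$ spans $F$ over $K$.

\begin{lem}\label{lem:prim}
The group $\oG=G/Z$ is faithful and primitive on $\Omega$, and satisfies one of
{\rm(P2)--(P4)}.
\end{lem}

\begin{proof}
Let $B$ be a block minimal subject to $B>Z$, with cosets $B=B_1,\dots,B_\tau$ in
$C$, and let $N$ be the kernel of the action of $G$ on these cosets. Then
$B\leq N$. The group induced by $N$ on $B/Z$ contains a regular cyclic subgroup and
is normal in a primitive group. By (P1)--(P4) it is itself primitive. Let $D_i$ be the kernel of
$N$ on $B_i/Z$. The $D_i$ are conjugate under $C$. They are diagonalisable, and so
abelian, because $B_i$ spans $F$.

\medskip\noindent
{\sc Case} $D_1\neq Z$. \quad Let $D$ be a nonscalar normal subgroup of $N$ inside
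$D_i$. The eigenspaces of $D$ induce an $N$-invariant partition of $B_i/Z$ with more
than one part, so the parts are singletons. Thus the members of $B_i/Z$ are
precisely the eigenspaces of $D$. It follows that $|B/Z|=m$, and that
$D_i\cap D_j=Z$ for $i\neq j$. Also $\tau>1$, since $C$ is indecomposable.

If $N/D_1$ were almost simple, then $D_1$ would be the soluble radical of $N$, and
so normal in $G$, contrary to Lemma~\ref{lem:alg}~(a). Hence $N/D_1$ is soluble, and
$m$ is a prime or $4$. Let $P$ consist of the elements of $N$ that act on each
$B_j/Z$ as an element of the socle of the induced group. Then $P$ is normal in $G$
and $P/Z$ is abelian. By Lemma~\ref{lem:alg}~(a), the centre of $P$ is $Z$. So
representatives of the cosets of $Z$ in $P$ afford distinct characters of $P$ under
conjugation. They are therefore linearly independent, and $|P/Z|\leq m^2$.

For $j\neq i$, $D_i/Z$ acts faithfully on $B_j/Z$ as a nontrivial abelian normal
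subgroup, that is, as the socle. So $D_i\leq P$ and $|D_i/Z|=m$. The subgroup of prime
order of $B/Z$ lies in $P/Z$ but in no $D_i/Z$. Hence $\tau(m-1)<m^2-1$, and we have
\[
1<\tau\leq m,\qquad |\Omega|=m\tau\ \mbox{ divides }\ \frac{s^m-1}{s-1}.
\]
If $m$ is an odd prime, then $m^2$ does not divide $\frac{s^m-1}{s-1}$, and all other
prime divisors of this number are $1$ modulo $m$, a contradiction. If $m=2$, then
$|\Omega|=4$ and $\oG\leq D_8$. So $G$ normalises $C$, and hence $F$, which is not so. If
$m=4$, then $s$ is odd, and $4\nmid s+1$ because $B\not\subseteq\F{s^2}$. So
$8\nmid(s+1)(s^2+1)$, which forces $\tau=3$ and $3\mid s+1$. Then $c^2\in\F{s^2}$,
contradicting indecomposability.

\medskip\noindent
{\sc Case} $D_1=Z$. \quad If $N/Z$ satisfies (P1), then $B/Z$ is characteristic in
$N/Z$, and $G$ normalises $K[B]=F$. So $N/Z$ satisfies one of (P2)--(P4). Let $Y/Z$
be the centraliser of $N/Z$ in $\oG$. The $Y$-orbit $B'$ of $1$ is a block containing
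$Z$. The stabiliser in $N$ of the point $Z\in\Omega$ fixes every point of $B'/Z$. As
this stabiliser is nonabelian, $B'$ does not span $F$, and so $B'=Z$. Thus the normal
subgroup $Y$ is trivial on $\Omega$, and $Y\leq D_1=Z$. Therefore $\oG$ embeds in
$\Aut(N/Z)$. Since $C$ centralises $B$, Lemma~\ref{lem:self} gives $B=C$, and so $N=G$.
\end{proof}

\begin{lem}\label{lem:base}
The integer $m$ is special, $G=ZL_m$, and $C=ZU$ where $|U|=u_m$.
\end{lem}

\begin{proof}
Put $\nu=|\Omega|$. The map $\psi:x\mapsto x^s$ lies in $G$, has order $m$ and
fixes $1$. So $\brac{\psi}$ is faithful on $\Omega$, that is, $s$ has order $m$
modulo $\nu$. In particular, if $\nu$ is prime then $\nu\nmid s-1$, and $C$ is the
direct product of $Z$ and a group of order $\nu$. The stabiliser $G_{(1)}$ of the vector
$1$ maps isomorphically onto a point stabiliser of $\oG$. If $(\nu,m)=(5,2)$ we
regard $\oG$ as satisfying (P4) with $(d,w)=(2,4)$, and if $(\nu,m)=(5,4)$ as
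satisfying (P2).

\medskip\noindent
{\sc Case} (P2). \quad Some $m$ points of $\Omega$ are linearly independent, and
hence any $m$ points are. An element of $G$ fixing $m+1$ points is therefore scalar.
Considering a $3$-cycle, we get $m\geq\nu-3$. Also $m$ divides $\varphi(\nu)$. So either
$\nu$ is prime and $m=\nu-1$, or $(\nu,m)=(9,6)$. In the latter case $3\mid s+1$, and
$1,c^3,c^6$ lie in $\F{s^2}$ and give three dependent points, a contradiction. In the
former case $s=p^t$ is a primitive root modulo $\nu$. So $p$ is one too, and
$\gcd(t,m)=1$. Thus Row 3 applies, or Row 2 if $(\nu,p)=(5,2)$. As $ZL_m$ induces
$S_\nu$, it equals $G$.

\medskip\noindent
{\sc Case} (P3). \quad The normaliser of $C/Z$ in $\oG$ has order $\nu(\nu-1)/2$, so
$m=5$ for $\nu=11$ and $m=11$ for $\nu=23$. The subgroup $Z\times G_{(1)}$ has index
$\nu$, which is prime to $|Z|$. So $G\cong Z\times\oG$ by Gasch\"utz's theorem. The group $M_{11}$
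has a faithful representation of degree $5$ only if $p=3$~\cite{JLPW}. In the other two
groups the point stabiliser is perfect, so $F$ is an irreducible quotient of the
permutation module. By~\cite{Mor}, the heart of that module is irreducible over every
field of characteristic other than $3$ for $\PSL(2,11)$, and other than $2$ for $M_{23}$.
Hence $(\nu,p)=(11,3)$ or $(23,2)$. Both $p$ and $s=p^t$ have order $m$ modulo $\nu$, so
$\gcd(t,m)=1$. As $-1\in Z$, Row 4 or 5 applies, and $G=ZL_m$ by comparing orders.

\medskip\noindent
{\sc Case} (P4). \quad Write $w=\ell^f$ with $\ell$ prime. If $(d,w)=(2,8)$, then
$m\neq3$ since $9\nmid s^2+s+1$. So $m$ is even, $\psi^{m/2}$ inverts $C/Z$, and
$C/Z\leq\PSL(2,8)$. Thus $C/Z$ is always a Singer subgroup. We may identify $\Omega$
with $\F{w^d}^*/\F{w}^*$ in such a way that $\psi$ acts as an automorphism of $\F{w^d}$
of order $m$. In particular $m\mid df$.

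Suppose that $\ell\neq p$. The group $G_{(1)}$ has an elementary abelian normal subgroup
of order $w^{d-1}$, and is transitive on its nontrivial characters. This subgroup is
faithful on $F$ and fixes $1$, so all its characters occur. Hence
$w^{d-1}\leq m\leq df$. This gives $(d,w,m)=(2,4,4)$, which was treated under (P2). So
$\ell=p$.

The projective representation of $\PSL(d,w)$ now lifts to $\SL(d,w)$. The image $M$ is
generated by the $p$-elements of the preimage of $\PSL(d,w)$ in $G$, so is normal in $G$.
Apply Lemma~\ref{lem:alg} to $K[M]$. The group $C\cap E'$ centralises $M$, which is
$2$-transitive on $\Omega$, so $C\cap E'=Z$. Thus $E=F$ and $M$ is absolutely irreducible.

Let $\F{r}\subseteq K$ be the field of definition of the $M$-module $F$. By (C),
$w=r^e$ and $m\geq d^e$ for some $e$. (For $(d,w)=(2,3)$ this is clear.) The elements of $G$
are $K$-linear, so they fix the isomorphism type of this module. Hence the automorphisms of
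$\F{w}$ associated with them fix $\F{r}$ pointwise. It follows that
\begin{equation}\label{eq:e}
|\oG|\leq e\,|\PGL(d,w)|\qquad\mbox{and}\qquad m\mid de.
\end{equation}
So $d^e\leq de$, and either $e=1$ and $m=d$, or $d=e=2$ and $m=4$. Accordingly $F$ is
obtained by extending scalars from the natural module for $M=\SL(d,r)$ or
$M=\Omega^-(4,r)$.

A Sylow $p$-subgroup of $M$ fixes a unique one-dimensional subspace, and some Sylow
$p$-subgroup fixes $K\cdot1$. So $1$ is a scalar multiple of a vector of the natural
module, and this vector is singular in the second case. The $M$-orbit $U$ of $1$ therefore has
length $r^d-1$ or $(r-1)(r^2+1)$. It is a block, so a subgroup of $C$, and $C=ZU$ as $M$ is
transitive on $\Omega$. Write $s=r^t$. Since $U\subseteq\F{r^m}$ and $K[U]=F$, we have
$\gcd(t,m)=1$. Thus Row 1 or 2 applies. Finally $|ZL_m/Z|=e\,|\PGL(d,w)|$, so $G=ZL_m$
by~(\ref{eq:e}).
\end{proof}

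In Lemma~\ref{lem:base} we have $Z\cap L_m=Z\cap U$, so $|G|=n|L_m|/u_m$. This
completes the proof of Proposition~\ref{prop:stab}.

\begin{proof}[Proof of Theorem~\ref{thm:main}~(1)]
By \cite[Theorem~1.2]{LP}, $\Aut(\Ga)=T\rtimes A_0$, where $A_0$ is the stabiliser of
$C$ in $\GL(R,p)$. Let $K$ be the largest subfield normalised by $A_0$, and put $m=[F:K]$
and $G=A_0\cap\GL_K(F)$. Since $\alpha\in A_0$, we have $A_0=G\brac{\alpha}$ and
$|A_0:G|=R/m$. As $\alpha$ normalises every subfield, $G$ normalises none properly containing
$K$. So Proposition~\ref{prop:stab} applies, and it gives both formulae for certain
pairwise coprime special divisors $d_1,\dots,d_h$.

It remains to show that every special divisor $d$ divides some $d_i$. Let
$E=\F{q^{1/d}}$. The derived group of $L_d\leq A_0$ centralises $K$ and is absolutely
irreducible over $E$. So $K\subseteq E$ and $L_d\leq G$. Choose $i$ with
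$U_i\not\subseteq E$. The set $U_i(C\cap E)$ is the orbit of $1$ under the group
$ZL_{d_i}(C\cap E)$, which $L_d$ normalises. Since $L_d$ is $2$-transitive on
$C/(C\cap E)$, this orbit is $C$. Hence $F=E[U_i]$, and $d=[F:E]$ divides
$[K[U_i]:K]=d_i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}~(2)}\label{sec:two}

We prove the following result about linear groups, in which $k=1$ is allowed.

\begin{prop}\label{prop:over}
Let $n>5\sqrt q$ and $C\leq G\leq\GL(R,p)$, with $G\not\leq\GaL(1,q)$. Then $G$ has a
quasisimple normal subgroup $M$ for which one of the following holds.
\begin{enumerate}
\item[(i)] $M$ is transitive on $F^*$.
\item[(ii)] $q=r^{2j}$ with $j\geq2$, $n$ divides $(r-1)(r^j+1)$, and the $M$-orbits in
$F^*$ are the level sets of some $Q_\gamma$.
\item[(iii)] $q=r^{2j}$ with $j\geq3$ odd, $n$ divides $(r+1)(r^j-1)$, and $vMv^{-1}$ is
$\SL(2,r)$ or $\SL(j,r)$ for some $v\in F^*$.
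\end{enumerate}
\end{prop}

The hypothesis implies that $C$ is indecomposable. Let $K$ be the largest subfield
normalised by $G$. Then $K\neq F$. Put $Z=G\cap K^*$, and choose a minimal normal
subgroup $N/Z$ of $G/Z$ with $N\leq\GL_K(F)$. By Lemma~\ref{lem:alg}, $N$ has centre $Z$,
$K[N]\cong M_a(K)$ with $a\geq2$, and $N$ centralises the subfield $E'$ of order
$y=q^{1/a}$. So $N$ is an absolutely irreducible subgroup of $\GL_{E'}(F)=\GL(a,y)$,
normalised by $c$. Let $\nu$ be the order of $c$ modulo $(E')^*$. Then $\nu$ divides
$\frac{y^a-1}{y-1}$ and $n\leq\nu(y-1)$, so
\begin{equation}\label{eq:nu}
\nu>\frac{5y^{a/2}}{y-1}>5y^{a/2-1}.
\end{equation}
Since $q>25$, we have $y\geq3$ when $a=4$. Minimising over $y$ gives
\begin{equation}\label{eq:small}
\nu\geq6,\ 13,\ 23\ \mbox{ for }a=2,\ 3,\ 4\mbox{ respectively},\qquad
\nu>5\cdot2^{a/2}\ \mbox{ for }a\geq4.
\end{equation}
For $a=2$ we use Dickson's list of the subgroups of $\PGL(2,y)$, see
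\cite[II.8]{Hup}.

\begin{lem}
The group $N/Z$ is a nonabelian simple group.
\end{lem}

\begin{proof}
Suppose that $N/Z$ is an elementary abelian $\ell$-group. Then $|N/Z|=a^2$, $a=\ell^j$
and $\ell\mid y-1$. The element $c$ acts on $N/Z$ as an element of $\Sp(2j,\ell)$, of order
$o<a^2$ say. Then $c^o$ induces an inner automorphism of $N$, so $\nu\mid\ell o$. If $a=2$,
then $\brac{N,c}$ is contained in $S_4$ modulo scalars, so $\nu\leq4$. If $a=3$, then $\nu$
is odd and $o\mid12$, so $\nu\leq9$. If $a=4$, then $o\leq6$, so $\nu\leq12$. All these
contradict~(\ref{eq:small}). If $a\geq5$, then $\nu<\ell a^2$ contradicts~(\ref{eq:nu}),
since $y\geq\ell+1$, and $y\geq11$ when $\ell=5$.

So $N=ZM_1\cdots M_j$, a central product with the $M_i$ quasisimple and conjugate in $G$.
Each $E'[M_i]$ is a full matrix algebra over $E'$, of degree $w\geq2$ say, and $a=w^j$. The
$M_i$ in one $C$-orbit generate a matrix algebra normalised by $C$. By the coprimality
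in Lemma~\ref{lem:alg}~(b), $C$ is transitive on the $M_i$. Then
$c^j=x_1\otimes\cdots\otimes x_j$, where the $x_i\in\GL(w,y)$ are conjugate up to scalars
under $C$. Hence $\nu\leq j\frac{y^w-1}{y-1}$. If $j\geq2$, then $jy^w\leq5y^{w^j/2}$,
contradicting~(\ref{eq:nu}).
\end{proof}

Put $H=N/Z$ and $M=N'$. Then $M$ is quasisimple and absolutely irreducible, and $c$
induces an automorphism of $H$ of order $\nu$.

\begin{lem}
The group $H$ is of Lie type in characteristic $p$.
\end{lem}

\begin{proof}
Suppose not. In each case below we contradict~(\ref{eq:small}). Element orders in
individual groups are taken from~\cite{Atlas}. If $a=2$, then $H=A_5$ and $p\neq2,5$, so
$H$ is self-normalising in $\PGL(2,y)$ and $\nu\leq5$. So let $a\geq3$.

\medskip\noindent
{\sc Case} $H=A_j$. \quad If $j\leq7$ then $\nu\leq12$. If $j=8$ then $\nu\leq15$ and
$a\geq4$. If $j\geq9$ then $a\geq j-2$ \cite[5.3.7]{KL}, and $\nu$ is a product of coprime
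prime powers $x$ with sum at most $j$. As $x\leq2^{x/2}$ for $x\neq3$, we get
$\nu\leq1.07\cdot2^{j/2}<5\cdot2^{a/2}$.

\medskip\noindent
{\sc Case} $H$ sporadic. \quad Here $\nu\leq119$, so $a\leq9$. By
\cite[Section~5.3]{KL}, either $H$ is $M_{11}$, $M_{12}$, $M_{22}$, $J_1$ or $J_2$, with
$a\geq5$ and $\nu\leq24$, or $H=J_3$, with $a=9$ and $\nu\leq34$.

\medskip\noindent
{\sc Case} $H$ classical. \quad We have dealt with $\PSL(2,9)\cong A_6$. For $\PSL(3,4)$
we have $a\geq4$ and $\nu\leq21$, and for $\PSU(4,3)$ we have $a\geq6$ and $\nu\leq28$.
Otherwise (A) and (B) give $\nu\leq2r^\rho\leq4a+2$. This forces $a=3$ and $r^\rho=7$, so
$H=\PSL(2,7)$. But then $\nu\leq8$.

\medskip\noindent
{\sc Case} $H$ exceptional. \quad By (B), either $\nu<2^{a/2}$, or $H$ is one of the five
groups listed there. For these, $a\geq8$ and $\nu<80$.
\end{proof}

\begin{lem}\label{lem:natural}
The group $M$ is a special linear, symplectic, special unitary or orthogonal group, and $F$
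is obtained from its natural module by extending scalars to $E'$.
\end{lem}

\begin{proof}
Let $r,\rho,y_0,e$ be as in (C), so that $r\leq y_0^e\leq y^e$.

\medskip\noindent
{\sc Case} $H$ exceptional. \quad The automorphism induced by $c$ fixes the isomorphism
type of the module. By (C), its order modulo inner-diagonal automorphisms is at most
$3e$. It is at most $2e$ for $G_2(r)$ and ${}^2G_2(r)$, and at most $e$ for $\Sz(r)$. An
inner-diagonal automorphism of order prime to $p$ lies in a maximal torus. So it has order
at most $(r+1)^\rho$, or $(\sqrt r+1)^2$ for $\Sz(r)$. Since $r+1\leq r^{1.6}$, we get
\[
\nu\leq3e\,y^{1.6e\rho}\leq5y^{1.6e\rho+e-1},
\]
and (\ref{eq:nu}) gives $a<e(3.2\rho+2)$. Note that $e$ is odd for $\Sz(r)$. By (C) and (D),
it follows that $e=1$ and one of the following holds.
\begin{itemize}
\item $H=\Sz(r)$, $a\geq4$ and $\nu\leq(\sqrt y+1)^2<5y$.
\item $H=G_2(r)$ or ${}^2G_2(r)$, $a\geq6$ and $\nu\leq2(y+1)^2<5y^2$.
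\item $H={}^3D_4(r)$, $a=8$, $y\geq r^3$ and $\nu\leq3(r+1)^4<5y^3$.
\end{itemize}
Each contradicts~(\ref{eq:nu}).

\medskip\noindent
{\sc Case} $H$ classical. \quad By (A), $\nu\leq2r^\rho\leq2y^{e\rho}$, so
(\ref{eq:nu}) gives $a\leq2e\rho+1$. If $e=1$, then by (D) the module is natural, unless it
is a spin module for $\Omega^-(8,r)$. In that case $\nu\leq2r^4\leq2y^2$, contrary
to~(\ref{eq:nu}).

If $e\geq2$, then $(\rho+1)^e\leq a_0^e=a\leq2e\rho+1$ gives $(e,\rho,a)=(2,1,4)$ or
$(2,2,9)$. The first is the natural module for $\Omega^-(4,y_0)\cong\PSL(2,y_0^2)$. In the
second, $H$ is $\PSL(3,r)$ or $\PSU(3,r)$, and $5y^{7/2}<2r^2$ forces $y=y_0$ and $r=y^2$.
Write $y=p^f$. Then $\nu$ divides both $2f(y^{12}-1)^2$ and the odd number
$(y^2+y+1)(y^6+y^3+1)$. The factor $y^6+y^3+1$ is not divisible by $9$, and shares no prime
other than $3$ with $y^{12}-1$. So $\nu\leq3f(y^2+y+1)<5y^{7/2}$, a contradiction.
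\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:over}]
By Lemma~\ref{lem:natural}, $F=W\otimes E'$, where $W\subseteq F$ is the natural module
for $M$ over $\F{y_0}$. Write $y=y_0^t$. Since $c$ normalises $\F{y_0}[M]=\End(W)$, we
have $c=\lambda c_1$ with $\lambda\in E'$ and $c_1\in\GL(W)$. The element $c_1$ lies in $F$. It has
degree $a$ over $E'$ and degree at most $a$ over $\F{y_0}$. Hence $\gcd(a,t)=1$,
$\F{y_0}[c_1]=\F{y_0^a}$, and $vW=\F{y_0^a}$ for some $v\in F^*$. Also $\nu<2y_0^{a-1}$, so
(\ref{eq:nu}) gives $(a-2)(t-2)<2$. As $a$ and $t$ are coprime, $a=2$ or $t\leq2$.

Let $M=\SL(a,r)$, where $r=y_0$. If $t=1$, then (i) holds. Otherwise $\{a,t\}=\{2,j\}$
with $j\geq3$ odd, and $C\leq\F{r^2}^*\F{r^j}^*$, so (iii) holds. In the remaining cases
$a\geq3$ and $t\leq2$. If $M$ is symplectic, then $a$ is even, so $t=1$ and (i) holds.

Now let $M$ be orthogonal with $y_0=r$, or unitary with $y_0=r^2$. Let $Q$ be the
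$M$-invariant quadratic form $W\to\F{r}$; in the unitary case we take $Q(x)=(x,x)$, for the
invariant Hermitian form. Identify $W$ with $vW=\F{r^b}$, where $b=a$ or $2a$. Let $c_2$
generate the cyclic group $\brac{c_1}\F{y_0}^*$. Then $\F{r}[c_2]=\F{r^b}$, and $c_2$
normalises $M$. So $Q(c_2x)=\mu Q(x)$ for some $\mu\in\F{r}^*$. There is a unique expression
\[
Q(x)=\sum_{0\leq i\leq i'<b}\gamma_{ii'}\,x^{r^i+r^{i'}},\qquad\gamma_{ii'}\in\F{r^b}.
\]
If $\gamma_{ii'}\neq0$ and $j=i'-i$, then $c_2^{r^j+1}=\mu$, and so $c_2^{r^{2j}}=c_2$. Here
$j\neq0$, because $b\geq3$. Thus $b=2j$. Since $Q$ takes values in $\F{r}$, it follows that
$Q=Q_\gamma$ for some $\gamma\in\F{r^j}^*$.

In the orthogonal case $a=b$ is even, so $t=1$. In the unitary case, $t=2$ would give
$\nu\leq2r^{a-1}<5y^{a/2-1}$ by (A), so again $t=1$. Therefore $q=r^{2j}$ with $j\geq2$,
and $C\leq\brac{c_2}$ has order dividing $(r-1)(r^j+1)$. Undoing the identification only
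multiplies $\gamma$ by $v^{r^j+1}$. Finally, $M$ is transitive on the nonzero vectors on
which $Q$ takes any given value \cite[2.10.5]{KL}. So (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(2)]
By Lemma~\ref{lem:affine}, $\Aut(\Ga)=T\rtimes G$ with $G$ intransitive on $F^*$. If
$G\not\leq\GaL(1,q)$, then (ii) or (iii) of Proposition~\ref{prop:over} holds. As $M$
preserves $S$, the set $S$ has orthogonal or tensor type. Conversely, for either type the
inequality $n>5\sqrt q$ forces $r\geq5$. So $\Aut(\Ga)$ contains an insoluble orthogonal or
special linear group, whereas $\AGaL(1,q)$ is soluble.
\end{proof}

\section{The case where $q>(k-1)^4$: Proof of Theorem~\ref{thm:main}~(3)}
\label{sec:three}

Suppose that $q>(k-1)^4$, that $(q,k)$ is not one of the three excluded pairs, and that
$\Aut(\Ga)\not\leq\AGaL(1,q)$.

First let $n>5\sqrt q$, so that part (2) applies, with $q=r^{2j}$ and $r\geq5$. For
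orthogonal type, $k$ is a multiple of $\frac{r^j-1}{r-1}$, so $k-1\geq r^{j-1}\geq r^{j/2}$.
For tensor type, $k$ is a multiple of $\frac{r^j+1}{r+1}$, so
$k-1\geq r^{j-2}(r-1)\geq r^{j/2}$. Both give $(k-1)^4\geq q$, a contradiction.

Hence $n\leq5\sqrt q$. Then $(k-1)^4<q\leq25k^2+1$, so $k\leq6$. By Carlitz's
theorem~\cite{Car}, $k\neq2$. By Burnside's theorem, a transitive group of prime degree is
$2$-transitive or affine, so $q$ is not prime. This leaves $(q,k)=(125,4)$ and the pairs in
Table~\ref{tab:small}, for which $q=p^2$. In the table, $\nu$ is the order of the image of $C$ in
$\PGL(2,p)$. In every case $n>2(\sqrt q-1)$. So $C$ is indecomposable and, by
Lemma~\ref{lem:affine}, $\Aut(\Ga)=T\rtimes G$ with $G$ intransitive on $F^*$.

\begin{table}[ht]
\begin{tabular}{|c|cccccccc|}
\hline
$q$ & 49 & 121 & 169 & 121 & 169 & 289 & 361 & 841\\
$k$ & 3 & 3 & 3 & 4 & 4 & 4 & 4 & 6\\
$\nu$ & 8 & 4 & 14 & 3 & 7 & 9 & 5 & 5\\
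\hline
\end{tabular}
\medskip
\caption{}\label{tab:small}
\end{table}

If $q=125$, then $G\F{5}^*$ contains $F^*$. Proposition~\ref{prop:over}, applied with $F^*$
in place of $C$, gives a perfect subgroup of $G\F{5}^*$ that is transitive on $F^*$. Being
perfect, it lies in $G$, a contradiction.

So $q=p^2$. The group $G$ is irreducible and does not contain $\SL(2,p)$. By
Lemma~\ref{lem:alg}~(a) it has no nonscalar abelian normal subgroup. By Dickson's list, its
image $\oG$ in $\PGL(2,p)$ is $A_4$, $S_4$ or $A_5$. So $\nu\leq5$. In the four columns with
$\nu\leq5$ we have $\F{p}^*\leq C$, so $\oG$ must be intransitive on the $p+1$ points of the
projective line. A point stabiliser in $\PSL(2,p)$ has order $p(p-1)/2$. If $p=11$, then
$\oG$ contains a subgroup $A_4$ of $\PSL(2,11)$, which is transitive since $\gcd(12,55)=1$.
If $p=19$ or $29$, then $\nu=5$ and $\oG=A_5\leq\PSL(2,p)$. Its point stabilisers have
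order at most $\gcd(60,171)=3$ or $\gcd(60,406)=2$ respectively, so it is transitive on the
$20$ or $30$ points. This final contradiction proves Theorem~\ref{thm:main}~(3). \qed

\end{document}
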